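\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{For Almost All Orders, Pure Partial Planes\\ of Size $n^2-3n+10$ Extend to Projective Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gao found the largest size of a pure partial plane of order 6. We study the same problem for large orders $n$. For almost all $n$, we prove that every pure partial plane with at least $n^2-3n+10$ lines extends to a projective plane, and this is sharp whenever a plane of order $n$ exists. Given $f(n)=o(n^{5/4})$, we also prove for almost all $n$ that a pure partial plane with $n^2-f(n)$ lines can exist only if a projective plane of order $n$ does. For every $n$, we show that $n^2-n+O(\sqrt n)$ lines suffice for an extension. The proofs use counting and linear algebra, and no computer search.
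\end{abstract}

\section{Introduction}
Projective planes are known for every prime power order and for no other. Bruck and Ryser \cite{BR} excluded each order $n\equiv1,2\pmod4$ that is not a sum of two squares, and Lam, Thiel and Swiercz \cite{LTS} excluded order 10. When the plane is missing, one can still ask for as many of its $n^2+n+1$ lines as possible, that is, for the largest pure partial plane (Definition \ref{Def:ppp}). For order 6, Prince \cite{Prince} constructed 25 lines, and Gao \cite{Gao} proved by computer search that 25 is the maximum.

Gao's answer is exact, so what remains is the other orders. There the upper bounds come from extension theorems, which say that a large enough pure partial plane is part of a projective plane. Vanstone \cite{Van} showed that $n^2$ lines are enough. Dow \cite{Dow} lowered the threshold to $n^2-2\sqrt{n+3}+6$, and Metsch \cite{Me88} to $n^2-n/6$; see also \cite[Chapter 6]{MeBook}. For large $n$, every general threshold known to us is at least $n^2-cn$ with a constant $c<1$. More is known for nets, which give very regular pure partial planes. A net with $t$ missing parallel classes corresponds to $tn$ missing lines. It can be completed if $t$ is at most a small multiple of $n^{1/4}$ by Bruck \cite{Bruck}, or of $n^{1/3}$ by Metsch \cite{MeNets}.

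We improve the general threshold for all large orders and find its exact form for almost all orders. We also reach Bruck's exponent without assuming any regularity.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(1)] There is a constant $C$ such that, for every $n\ge2$, every pure partial plane of order $n$ and size at least $n^2-n+C\sqrt n$ is extendable.
\item[(2)] For all $n$ outside a set with $O(\sqrt N)$ elements up to $N$, every pure partial plane of order $n$ and size at least $n^2-3n+10$ is extendable. If $n\ge20$ and a projective plane of order $n$ exists, then some pure partial plane of order $n$ and size $n^2-3n+9$ is not extendable.
\item[(3)] Let $f(n)=o(n^{5/4})$. For all $n$ outside a set of density zero, if there is no projective plane of order $n$, then every pure partial plane of order $n$ has size less than $n^2-f(n)$.
\end{enumerate}
\end{theorem}

Part (2) is sharp for almost all primes, and part (3) applies to almost all Bruck--Ryser orders. We do not compute the constants, so the theorem says nothing new about small orders such as 6 or 10. We do not claim that the exponent $5/4$ is optimal. We also cannot remove the exceptional orders. Doing so in (2), or replacing $C\sqrt n$ by $0$ in (1), would rule out an infinite family of elliptic semiplanes whose existence is, as far as we know, undecided (Appendix \ref{Sec:semi}).

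Section \ref{Sec:Prelim} collects definitions and counting lemmas. In Section \ref{Sec:Model} we find candidates for the missing lines and record them in a matrix. Section \ref{Sec:Result} shows that this matrix gives either a projective plane or an arithmetic condition on $n$. Theorem \ref{thm:main} is deduced in Section \ref{Sec:Main}, and the constructions are in the Appendix.

\section{Preliminaries}\label{Sec:Prelim}
Throughout, $n\ge2$ and $v=n^2+n+1$.

\begin{definition}\label{Def:ppp}
A \emph{pure partial plane} (PPP) of \emph{order} $n$ and \emph{size} $s$ consists of a set $X$ of $v$ points and $s$ subsets of size $n+1$, called lines, any two of which share exactly one point. It is \emph{extendable} if lines can be added to it to form a projective plane on $X$. Its \emph{deficiency} is $\delta=v-s$, and we put $\tau=1+\delta/n$.
\end{definition}

\begin{definition}
Let $\deg x$ be the number of lines through $x$. Put $d(x)=n+1-\deg x$ and $d(S)=\sum_{x\in S}d(x)$. Two distinct points are \emph{joined} if some line contains both, and \emph{unjoined} otherwise. We write $\Gamma(x)$ for the set of points unjoined to $x$. A \emph{clique} is a set of pairwise unjoined points.
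\end{definition}

The lemmas in this section are standard, and we include their short proofs.

\begin{lemma}\label{Lem:count}
The following hold in a PPP.
\begin{enumerate}
\item[(1)] $|\Gamma(x)|=nd(x)$, and each line not through $x$ has exactly $d(x)$ points in $\Gamma(x)$.
\item[(2)] $|\Gamma(x)\cap\Gamma(y)|$ equals $d(x)d(y)$ if $x,y$ are joined, and $n-1+(d(x)-1)(d(y)-1)$ if they are unjoined.
\item[(3)] $d(L)=\delta$ for each line $L$, $d(X)=(n+1)\delta$, and $d(\Gamma(x))=d(x)(n+\delta-d(x))\le d(x)\tau n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The lines through $x$ cover $n\deg x$ other points, and they meet any line not through $x$ in $\deg x$ distinct points. This gives (1). For (2), remove from $\Gamma(y)$ the points on the lines through $x$, counting them by (1). The degrees on a line add up to $s+n$, and all degrees add up to $(n+1)s$, which gives $d(L)$ and $d(X)$. Finally, $d(\Gamma(x))=d(X)-d(x)-(\delta-d(x))\deg x$.
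\end{proof}

\begin{lemma}\label{Lem:var}
Take $v-\delta$ sets of size $n+1$ on $v+\beta$ points, any two sharing exactly one point, where $\beta,\delta\ge0$. Then
$$\sum_x\Big(d(x)-\frac{\delta}{n+1}\Big)^2\le n\delta+\beta(n+1)^2.$$
In particular, in a PPP we have $\sum_{d(x)>\theta}d(x)^2\le4\tau n^2$ whenever $\theta\ge2\tau$.
\end{lemma}
\begin{proof}
With $s=v-\delta$ we have $\sum\deg x=(n+1)s$ and $\sum(\deg x)^2=s(s+n)$. So the left side equals $\frac{s+n}{(n+1)^2}(n\delta+\beta(s+n))$, and $s+n\le(n+1)^2$.
\end{proof}

The next lemma is a form of the expander mixing lemma.

\begin{lemma}\label{Lem:mix}
Consider at most $(n+1)^2$ lines, of any sizes, such that two points lie on at most one line and all degrees are at most $n+1$. Let $f\ge0$ be a function on the points with total $\Phi$, and let $f(L)$ be its sum on $L$. Then
$$\sum_{(x,y)\text{ unjoined}}f(x)f(y)+\sum_L\Big(f(L)-\frac{\Phi}{n+1}\Big)^2\le n\sum_xf(x)^2+\frac{2\Phi}{n}\sum_xd(x)f(x).$$
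\end{lemma}
\begin{proof}
Expand the square. Use $\sum_Lf(L)=(n+1)\Phi-\sum d(x)f(x)$, and note that $\sum_Lf(L)^2$ plus the sum over ordered unjoined pairs is at most $n\sum f(x)^2+\Phi^2$.
\end{proof}

\begin{lemma}[Vanstone \cite{Van}]\label{Lem:small}
A PPP with $\delta\le n+1$ is extendable.
\end{lemma}
\begin{proof}
If $\delta=0$, all degrees are $n+1$ and we have a projective plane. Otherwise some $d(x)$ is positive. If no point has $d=1$, then $x$ and all points of $\Gamma(x)$ have $d\ge2$, and Lemma \ref{Lem:count}(3) gives $\delta\ge n+2$. So some $x$ has $d(x)=1$. By Lemma \ref{Lem:count}(1), $\Gamma(x)\cup\{x\}$ can be added as a line, and we use induction.
\end{proof}

\section{Matrix Model}\label{Sec:Model}
In this section and the next, $\Pi$ is a PPP with
$$\tau\le\eps n^{1/4},$$
where $\eps>0$ is a sufficiently small absolute constant. Constants in $O(\cdot)$ are absolute and do not depend on $\eps$. Since $\tau\ge1$, the order $n\ge\eps^{-4}$ is large. Put $D=n^{1/4}$. We often use $\tau\le\eps D$ and $\tau D\le\eps\sqrt n$.

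A point $x$ is \emph{light} if $d(x)\le D$, \emph{moderate} if $d(x)\le\sqrt n/2$, and \emph{heavy} if it is not moderate. By Lemma \ref{Lem:var}, only $O(\tau n^{3/2})$ points are not light, and
\begin{equation}\label{Eqn:heavy}
\sum_{z\text{ heavy}}d(z)^2=O(\tau n^2),\qquad\sum_{z\text{ heavy}}d(z)=O(\tau n^{3/2}).
\end{equation}
For light $x$, let $\kappa(x)$ be the number of heavy points in $\Gamma(x)$. Lemma \ref{Lem:count}(3) gives $d(\Gamma(x))\le\eps n^{3/2}$, so $\kappa(x)\le2\eps n$.

\subsection{Cores}
A \emph{core} is a clique of moderate points that is maximal among such cliques, has at least $0.9n$ points, and contains a light point. For a core $Q$, let $Q^\circ$ be its set of light points, and put $k(Q)=n+1-|Q|$ and $a_y(Q)=|\Gamma(y)\cap Q|$.

If a moderate point $y$ is not in $Q$, then it is joined to a point of $Q$, so $a_y(Q)\le n/4$ by Lemma \ref{Lem:count}(2). Hence two distinct cores share at most $n/4$ points. In fact they share at most one. For two shared points $y,z$ would have $|\Gamma(y)\cap\Gamma(z)|\ge1.55n-2$, against Lemma \ref{Lem:count}(2).

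The next proof adapts the claw argument of Bruck \cite{Bruck} and Bose \cite{Bose} to varying degrees.

\begin{lemma}\label{Lem:core}
A light point $x$ lies in exactly $d(x)$ cores. Each has at least $n-O(\eps n)$ points, and together they contain all moderate points of $\Gamma(x)$. In particular, $\sum_{Q\ni x}k(Q)=\kappa(x)$.
\end{lemma}
\begin{proof}
We may assume $m=d(x)\ge1$. For $y\in\Gamma(x)$ put $C(y)=\{y\}\cup(\Gamma(x)\cap\Gamma(y))$. Then $n\le|C(y)|\le n+md(y)$, and $|C(y)\cap C(z)|\le d(y)d(z)$ if $y,z$ are joined.

We choose $y_1,\dots,y_m$ in turn, taking $y_i$ with the least value of $d$ in $U_i=\Gamma(x)\setminus\bigcup_{l<i}C(y_l)$. These points are pairwise joined. We claim that $\sum_{l\le i}d(y_l)\le2m\tau$ for each $i$. If this holds for $i-1$, then $|U_i|\ge n-2m^2\tau\ge n/2$. So $d(y_i)\le2m\tau$, and $|C(y_i)\cap U_i|\ge n-4m^2\tau^2\ge n/2$. The sets $C(y_l)\cap U_l$ are disjoint, and $d\ge d(y_l)$ on the $l$th set. Hence $\frac n2\sum_{l\le i}d(y_l)\le d(\Gamma(x))\le m\tau n$, which proves the claim.

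Thus $\sum d(y_i)\le2\eps\sqrt n$, and the pairwise intersections of the sets $C(y_i)$ have total size $O(\eps n)$. Let $C_i$ consist of the moderate points that lie in $C(y_i)$ and in no other $C(y_l)$. Then $y_i\in C_i$ and $|C_i|\ge n-O(\eps n)$, and the $C_i$ cover all but $O(\eps n)$ points of $\Gamma(x)$.

Suppose that $z,w\in C_i$ are joined. Replacing $y_i$ by $z,w$ gives $m+1$ pairwise joined points. Their sets $C(\cdot)$ cover at least $(m+1)n-n/4-O(\eps n)>mn$ points of $\Gamma(x)$, which is impossible. So $C_i\cup\{x\}$ lies in a core $Q_i$. These cores are distinct because the $y_i$ are joined, and there is no room for another core through $x$.

Finally, suppose that a moderate $y\in\Gamma(x)$ lies in no $Q_i$. Then $y$ is joined to at least $n/2$ points of $Q_i\setminus\{x\}$, and one of them has $d\le2d(Q_i\setminus\{x\})/n$. By Lemma \ref{Lem:count}(2), $a_y(Q_i)\le d(Q_i\setminus\{x\})/\sqrt n$. So $\sum_ia_y(Q_i)\le\eps n$. This contradicts $|\Gamma(x)\cap\Gamma(y)|\ge n-1$.
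\end{proof}

A line contains at most one point of a core $Q$. Therefore
\begin{equation}\label{Eqn:lower}
a_y(Q)\ge|Q|-\deg y=d(y)-k(Q)\qquad\text{for all }y\notin Q.
\end{equation}

\begin{lemma}\label{Lem:core2}
There are $O(\tau n)$ cores. Each core $Q$ has $k(Q)\ge0$ and $|Q^\circ|\ge n-O(\eps n)$. Moreover $\sum_Qk(Q)=O(\tau n^{3/2})$.
\end{lemma}
\begin{proof}
Since $|Q|\le nD+1$, there is a light point $y\notin Q$. Each of its $d(y)$ cores meets $Q$ at most once, so $a_y(Q)\le d(y)$. Now \eqref{Eqn:lower} gives $k(Q)\ge0$.

Let a moderate point $z$ lie in $t(z)$ cores. They are disjoint apart from $z$, and they contain all light points of $\Gamma(z)$. There are at least $(1-\eps)nd(z)$ such points by Lemma \ref{Lem:count}(3). Hence $d(z)/2\le t(z)\le2d(z)$. Summing over $z$ shows that there are $O(\tau n)$ cores. Also $\sum_{z\in Q}(t(z)-1)$ is less than the number of cores. So $d(Q)=O(\tau n)$, and $|Q\setminus Q^\circ|=O(\tau n/D)=O(\eps n)$. The last claim follows from \eqref{Eqn:heavy} and
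$$\sum_Qk(Q)|Q^\circ|=\sum_{x\text{ light}}\kappa(x)\le\sum_{z\text{ heavy}}nd(z).\qedhere$$
\end{proof}

\subsection{Extended cores}
The \emph{extended core} $\bar Q$ consists of $Q$ and all heavy points $y$ with $d(y)\le n/2$ that are unjoined to every point of $Q^\circ$. It need not be a clique.

\begin{lemma}\label{Lem:ext}
For light $x$, the sets $\bar Q\setminus\{x\}$ with $x\in Q$ partition $\{y\in\Gamma(x):d(y)\le n/2\}$.
\end{lemma}
\begin{proof}
Moderate points are covered by Lemma \ref{Lem:core}, so let $y\in\Gamma(x)$ be heavy with $d(y)\le n/2$. By Lemma \ref{Lem:count}(2),
\begin{equation}\label{Eqn:excess}
n-d(y)-\kappa(x)\le\sum_{Q\ni x}\big(a_y(Q)-d(y)\big)\le n-d(y).
\end{equation}
So some $Q\ni x$ has $a_y(Q)-d(y)\ge n/(3D)$. If $x'\in Q^\circ$ is joined to $y$, then $\sum_{Q'\ni x'}a_y(Q')\le d(x')d(y)$. Applying \eqref{Eqn:lower} to the cores $Q'\ne Q$, we get
\begin{equation}\label{Eqn:upper}
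a_y(Q)-d(y)\le\sum_{Q'\ni x',\,Q'\ne Q}k(Q')\le\kappa(x').
\end{equation}
Different points $x'$ use different cores $Q'$. By Lemma \ref{Lem:core2}, the number of such $x'$ is therefore $O(\tau n^{3/2}D/n)=O(\eps n)$. Hence $a_y(Q)\ge n-O(\eps n)$. Since $\kappa(x')\le2\eps n$, \eqref{Eqn:upper} now shows that no such $x'$ exists. So $y\in\bar Q$.

If $y$ lay in two extended cores through $x$, then by \eqref{Eqn:lower} the sum in \eqref{Eqn:excess} would be at least $2(n-d(y))-O(\eps n)$. This is too large.
\end{proof}

Let $t(y)$ be the number of extended cores through a point $y$ with $d(y)\le n/2$. By Lemma \ref{Lem:ext}, their sets $Q^\circ\setminus\{y\}$ partition the light points of $\Gamma(y)$. As before, this gives
\begin{equation}\label{Eqn:t}
d(y)/2\le t(y)\le2d(y).
\end{equation}
Call a line $L$ \emph{good} if $\sum_{z\in L\text{ heavy}}d(z)<n/4$.

\begin{lemma}\label{Lem:good}
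All but $O(\tau n)$ lines are good, and a good line meets each extended core exactly once.
\end{lemma}
\begin{proof}
Apply Lemma \ref{Lem:mix} to the function equal to $d$ on heavy points and to $0$ elsewhere. By \eqref{Eqn:heavy}, $\Phi/(n+1)\le n/8$ and the right side is $O(\tau n^3)$. This proves the first claim.

Let $L$ be good. Lemmas \ref{Lem:count}(1) and \ref{Lem:ext} give $\sum_{Q\ni x}(|L\cap\bar Q|-1)=0$ for every light $x$. So if the second claim fails, then $L$ misses some $\bar Q$. Each $x\in Q^\circ$ then lies in an extended core that meets $L$ at least twice, and these are distinct for distinct $x$. Each of them contains a heavy point of $L$, because cores are cliques. By \eqref{Eqn:t}, $|Q^\circ|\le\sum_{z\in L\text{ heavy}}t(z)<n/2$, a contradiction.
\end{proof}

\subsection{The matrix}
Let $H$ be the set of points on fewer than $0.95n$ good lines, and put $P=X\setminus H$. The good lines form a PPP of deficiency $O(\tau n)$, so $|H|=O(\tau)$ by Lemma \ref{Lem:var}. Let $\Pi'$ consist of the good lines that avoid $H$. It has deficiency $O(\tau n)$, and each point of $P$ lies on at least $0.9n$ of its lines.

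Let $A$ be the incidence matrix with one column for each point of $P$, and one row for each line of $\Pi$ and each extended core. We view rows as subsets of $P$. Put
$$E=nI+J-A^TA,$$
where $J$ is the all-ones matrix. We have shown the following.
\begin{enumerate}
\item[(A1)] All but $O(\tau n)$ rows are lines of $\Pi'$, and a line of $\Pi'$ meets every other row exactly once.
\item[(A2)] If $x\in P$ is light, then $E(x,y)=0$ for all $y\in P$.
\item[(A3)] Every row contains at least $0.9n$ light points.
\end{enumerate}
For lines of $\Pi$, (A3) follows from $d(L)=\delta$. Let $\rho$ be the number of rows. By (A1), for a line $L$ of $\Pi'$ we have
\begin{equation}\label{Eqn:rho}
\sum_{z\in L}(A^TA)(z,z)=n+\rho.
\end{equation}

\subsection{Balanced matrices}
We will use the next two lemmas once for the columns of $A$ and once for its rows, so we state them abstractly. A \emph{near plane} is a set of points with an indexed family of subsets, called lines, such that:
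\begin{itemize}
\item two points lie on at most one line;
\item every degree is between $0.9n$ and $n+1$;
\item the number of lines is between $v-O(\tau n)$ and $v$.
\end{itemize}
A \emph{transversal} is a set meeting each line exactly once. It has at least $n-O(\tau)$ points. A function on the points is \emph{balanced} if it has the same sum on every line.

\begin{lemma}\label{Lem:supp}
If $f\ne0$ is balanced with line sum $e$ and its support $S$ has fewer than $1.2n$ points, then $e\ne0$, $S$ is a transversal, and $f=e\one_S$.
\end{lemma}
\begin{proof}
If $e=0$, then each line through a point of $S$ has a point of the opposite sign, so $|S|\ge1.8n$. Thus $e\ne0$. Let $S'=\{u\in S:f(u)\ne e\}$, and suppose $u\in S'$. Each line through $u$ has another point of $S$. At least $1.8n-|S|\ge0.6n$ of these lines have exactly one other, which must be in $S'$. So $|S'|\ge0.6n$. Every line has a point of $S\setminus S'$ or two points of $S'$. Hence there are at most $(n+1)(|S|-|S'|/2)\le0.9n(n+1)$ lines, which is too few. So $S'$ is empty.
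\end{proof}

\begin{lemma}\label{Lem:block}
Let $M$ be a symmetric integer matrix on the points of a near plane. Suppose that its rows are balanced and that $M(u,u')=0$ whenever $u,u'$ are joined. Let $Y$ be the set of points with nonzero rows, and assume that $\sum_{u\in Y}d(u)^2=O(\tau n^2)$ and $|Y|=O(\tau n^{3/2})$.

Then there are transversals $F\subseteq Y$ of size less than $1.2n$, called blocks, nonzero integers $e_F$, and a set of points of $Y$, called tame, with the following properties.
\begin{enumerate}
\item[(1)] Each tame point lies in exactly one block $F$, and its row is $e_F\one_F$. At least half of $Y$ consists of tame points of blocks that have at least $n/2$ tame points.
\item[(2)] Suppose $|Y|=O(\tau n)$. Then all but $O(\tau^2\sqrt n)$ points of $Y$ are tame, there are $O(\tau)$ blocks, and $M=\sum_Fe_F\one_F\one_F^T$. Also $|F|=n+O(\sqrt{\tau n})$, and $|F\cap F'|=O(\sqrt{\tau n})$ for distinct blocks.
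\end{enumerate}
\end{lemma}
\begin{proof}
For $u\in Y$, let $N(u)$ consist of $u$ and the points of $Y$ unjoined to $u$. It contains the support of row $u$, so $|N(u)|\ge n-O(\tau)$ by Lemma \ref{Lem:supp}. On the other hand, Lemma \ref{Lem:mix} with $f=\one_Y$ gives $\sum_u|N(u)|\le(n+1)|Y|+2|Y|d(Y)/n$. Call $u$ tame if $|N(u)|<1.2n$, and put $\eta=(d(Y)+\tau n)/n^2$. The two bounds give
\begin{equation}\label{Eqn:wild}
\sum_{u\in Y\text{ not tame}}|N(u)|=O(\eta n|Y|).
\end{equation}
By Cauchy--Schwarz, $\eta=O(\eps)$ in general, and $\eta=O(\tau/\sqrt n)$ in case (2).

By Lemma \ref{Lem:supp}, the row of a tame point $u$ is $e_u\one_{F_u}$ for a transversal $F_u$. Summing the row over a line through $u$ gives $e_u=M(u,u)$, so $u\in F_u$. The blocks are the sets $F_u$. If $u'\in F_u$ is also tame, then $F_u\cup F_{u'}\subseteq N(u')$. Lemma \ref{Lem:supp}, applied to $\one_{F_u}-\one_{F_{u'}}$, forces $F_u=F_{u'}$. By symmetry of $M$, $e_u=e_{u'}$.

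If $F_u$ has fewer than $n/2$ tame points, then $N(u)$ has at least $n/3$ points that are not tame. By \eqref{Eqn:wild}, there are $O(\eta|Y|)$ such $u$, and $O(\eta|Y|)$ points of $Y$ are not tame. This proves (1).

In case (2), $\eta|Y|=O(\tau^2\sqrt n)=O(\eps n)$. So each block has at least $n/2$ tame points, and there are $O(\tau)$ blocks. The matrix $M-\sum e_F\one_F\one_F^T$ is symmetric with balanced rows, and its rows vanish at tame points and outside $Y$. So each row has support of size $O(\eps n)$, and vanishes by Lemma \ref{Lem:supp}.

By Cauchy--Schwarz, $d(F)=O(n\sqrt{\tau n})$. The number of lines is $(n+1)|F|-d(F)$, which gives the estimate for $|F|$. Choose a tame $u\in F$ with $d(u)=O(\sqrt{\tau n})$. The lines through $u$ meet $F'$ in $n+1-d(u)$ distinct points outside $F$, which gives the estimate for $|F\cap F'|$.
\end{proof}

\section{Structure Results}\label{Sec:Result}
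\subsection{The matrix $E$ is zero}\label{Sec:zero}
Here $\rho=v$ by \eqref{Eqn:rho}. So the columns of $A$, viewed as sets of rows, form a PPP of order $n$ and deficiency $|H|\le n+1$. By Lemma \ref{Lem:small}, we can add $|H|$ columns to $A$ and obtain the incidence matrix of a projective plane.

Thus, for $Z=H$, there are a projective plane $\Sigma$ on $X$ and an injection $L\mapsto L^*$ from the lines of $\Pi$ to the lines of $\Sigma$ with $L^*\setminus Z=L\setminus Z$. Choose $\Sigma$, the injection and $Z$ with this property so that $|Z|$ is least. Then $|Z|=O(\tau)$.

Suppose that $L\cap Z=\{z\}$ for some line $L$ of $\Pi$, and let $L^*\cap Z=\{w\}$. Another line $L'$ contains $z$ exactly when $L\cap L'\subseteq Z$, that is, exactly when $w\in L'^*$. After exchanging the names $z$ and $w$ in $\Sigma$, we could remove $z$ from $Z$. So no such $L$ exists. Hence at most $\binom{|Z|}2=O(\tau^2)$ lines of $\Pi$ meet $Z$, and all the others are lines of $\Sigma$.

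If $|Z|\le3$, the nonempty sets $L\cap Z$ are either a single triple or distinct pairs. The same holds for the sets $L^*\cap Z$, with matching sizes. A permutation of $Z$ then makes them agree, so $\Pi$ is extendable. If $|Z|\ge4$, the lines of $\Sigma$ that meet $Z$ exactly once are not of the form $L^*$. Therefore $\delta\ge|Z|(n+2-|Z|)\ge4n-8$.

\subsection{The matrix $E$ is not zero}\label{Sec:nonzero}
Put $\omega=\sqrt{\tau n}$.

\medskip\noindent\textbf{Step 1: the columns.}
The points of $P$ and the lines of $\Pi'$ form a near plane. Write $d'$ for its function $d$, and $Y$ for the set of points with nonzero rows in $E$. By (A1), $E(y,z)=0$ if $y,z$ are joined in $\Pi'$, and row $y$ of $E$ has sum $E(y,y)$ on each line of $\Pi'$. By (A2), $Y$ has no light points, so $|Y|=O(\tau n^{3/2})$. Lemma \ref{Lem:var} for $\Pi'$ gives $\sum_Yd'(y)^2=O(\tau n^2+\tau^2|Y|)=O(\tau n^2)$. So Lemma \ref{Lem:block} applies to $E$.

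Let $F$ be a block with at least $n/2$ tame points. Any two of them lie together in exactly $\lambda=1-e_F$ rows. If $\lambda=0$, then \eqref{Eqn:t} gives at least $nD/4$ extended cores, against Lemma \ref{Lem:core2}. Since $e_F\ne0$, we have $\lambda\ge2$.

Take distinct tame points $y,z\in F$. By (A2) and (A3), the $\lambda$ rows through both contain at least $0.9\lambda n$ light points in total. By (A1), these are unjoined in $\Pi'$ to both $y$ and $z$. Lemma \ref{Lem:count}(2) for $\Pi'$ gives $d'(y)d'(z)\ge0.9\lambda n-n\ge0.4\lambda n$. So all but one of the tame points of $F$ have $d'^2\ge0.4\lambda n$.

It follows that the values of $\lambda$ for these blocks add up to $O(\tau)$. By Lemma \ref{Lem:block}(1), $|Y|=O(\tau n)$, so part (2) applies. Call the blocks $F_1,\dots,F_r$, where $r\ge1$, and let $f_i=\one_{F_i}$. Then
\begin{equation}\label{Eqn:cols}
A^TA=nI+J+\sum_ic_if_if_i^T,\qquad c_i\ge1,\qquad\sum_ic_i=O(\tau).
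\end{equation}
By \eqref{Eqn:rho}, $\rho=v+\sum c_i$.

\medskip\noindent\textbf{Step 2: the rows.}
Now take the rows as points, and for each $x\in P\setminus Y$ take the set of rows through $x$ as a line. These lines have size $n+1$, and any two meet exactly once. Each row contains at least $0.9n$ points of $P\setminus Y$ by (A3). It contains at most $n+1$, as we see by projecting from a point of $P\setminus Y$ outside it. So we have a near plane.

Let $M=nI+J-AA^T$. Two rows through $x\in P\setminus Y$ share no other point, so their entry in $M$ is zero. Also $\sum_{R'\ni x}M(R,R')=n+1-|R|$ for every row $R$, so the rows of $M$ are balanced. By (A1), only $O(\tau n)$ of them are nonzero. Lemma \ref{Lem:var} with $\beta=\sum c_i$ gives the required bound on $\sum d^2$. So Lemma \ref{Lem:block}(2) gives blocks $G_1,\dots,G_q$, with $q=O(\tau)$ and $g_j=\one_{G_j}$, such that
\begin{equation}\label{Eqn:rows}
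AA^T=nI+J+\sum_jb_jg_jg_j^T,\qquad b_j\ne0.
\end{equation}
Two tame rows of $G_j$ share $1+b_j$ points, so $b_j\ge-1$. The sizes of the rows through a point of $P\setminus Y$ add up to $n+|P|$, so $\sum b_j=-|H|$. Hence $\sum|b_j|=O(\tau)$.

\medskip\noindent\textbf{Step 3: identities.}
The diagonals of \eqref{Eqn:cols} and \eqref{Eqn:rows} give $A^T\one=(n+1)\one+\sum c_if_i$ and $A\one=(n+1)\one+\sum b_jg_j$. So $A(A^TA)=(AA^T)A$ becomes
$$\sum_ic_i(Af_i-\one)f_i^T=\sum_jb_jg_j(A^Tg_j-\one)^T.$$
Reading this at tame points and at tame rows, we find integers $x_{ji},y_{ji}\ge-1$ with
\begin{equation}\label{Eqn:xy}
Af_i=\one+\sum_jx_{ji}g_j,\qquad A^Tg_j=\one+\sum_iy_{ji}f_i,\qquad c_ix_{ji}=b_jy_{ji}.
\end{equation}
The vectors $\one,f_1,\dots,f_r$ are linearly independent, and so are $\one,g_1,\dots,g_q$. Computing $A^TAf_i$ and $AA^Tg_j$ in two ways gives
\begin{align}
|F_i|&=n+1+\sum_jx_{ji},&\sum_jx_{ji}(y_{ji}-c_i)&=(c_i+1)n,\label{Eqn:F}\\
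|G_j|&=n+1+\sum_ly_{jl},&\sum_ly_{jl}x_{kl}&=n[j=k]+b_k(|G_j\cap G_k|-1),\label{Eqn:G}
\end{align}
where $[j=k]$ is $1$ if $j=k$ and $0$ otherwise. In particular, $\sum_j|x_{ji}|$ and $\sum_l|y_{jl}|$ are $O(\omega)$. Computing $g_j^TAf_i$ in two ways gives
$$|G_j|+\sum_kx_{ki}|G_j\cap G_k|=|F_i|+\sum_ly_{jl}|F_i\cap F_l|.$$
By Lemma \ref{Lem:block}(2), this implies $n(x_{ji}-y_{ji})=O(\omega^2)$, that is, $x_{ji}=y_{ji}+O(\tau)$.

If $b_j=-1$, then $y_{ji}=-c_ix_{ji}$. So $x_{ji}\in\{-1,0\}$ or $x_{ji}=c_i=1$, and the $j$th term of the second sum in \eqref{Eqn:F} is $0$ or $-2$. From now on, $j$ and $k$ run only over indices with $b_j,b_k\ge1$. Then
\begin{gather}
\sum_j\frac{b_j}{c_i}\,y_{ji}(y_{ji}-c_i)=(c_i+1)n+O(\tau),\label{Eqn:D}\\
\sum_l\frac{y_{jl}y_{kl}}{c_l}=|G_j\cap G_k|-1+[j=k]\frac n{b_j}.\label{Eqn:O}
\end{gather}

\medskip\noindent\textbf{Step 4: one large entry for each block.}
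Fix $i$, write $c=c_i$, and let $a=y_{ji}$ be the largest of the entries $y_{ki}$. Call it the \emph{main entry}. By \eqref{Eqn:D} and $\sum b_k=O(\tau)$, we have $c\sqrt{n/\tau}=O(a)$. The negative terms in \eqref{Eqn:O} add up to $O(\omega)$, so for $k\ne j$,
$$y_{ki}=O(c\omega/a)=O(\tau).$$
Next, $(b_j-c)a=c(x_{ji}-y_{ji})=O(c\tau)$. So $|b_j-c|=O(\tau^{3/2}/\sqrt n)<1$, and $b_j=c$. Now \eqref{Eqn:D} reads $a(a-c)=(c+1)n+O(\tau^3)$. Hence
\begin{equation}\label{Eqn:main}
a=(1+O(\eps))\sqrt{(c+1)n},\qquad y_{ki}=O(\sqrt{c\tau})\quad(k\ne j).
\end{equation}
For $j=k$, the right side of \eqref{Eqn:O} is $(1+1/b_j)n+O(\omega)$. On the left, a main entry contributes $(1+O(\eps))(1+1/b_j)n$, and the other entries contribute $O(\tau^2)$ in total. So each $j$ carries exactly one main entry. After renumbering, $j$ runs from $1$ to $r$, $b_i=c_i$, and the main entries are $a_i=y_{ii}=x_{ii}$.

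\medskip\noindent\textbf{Step 5: the other entries.}
We improve \eqref{Eqn:main} to $y_{ji}=O(\sqrt{c_i})$ for $j\ne i$. Let $m=|G_i\cap G_j|$. Since $\tau^2\le\sqrt n$, equations \eqref{Eqn:O} and \eqref{Eqn:main} give
\begin{equation}\label{Eqn:two}
\frac{a_iy_{ji}}{c_i}+\frac{a_jy_{ij}}{c_j}=m+O(\sqrt n).
\end{equation}
Let $w(z)$ be the number of rows of $G_i\cap G_j$ through $z$. By \eqref{Eqn:xy}, each such row has at least $a_i-q$ points in $F_i$. So $\sum_{F_i}w\ge m(a_i-q)$.

We bound this sum from above in two parts. Two rows share $O(\tau)$ points by \eqref{Eqn:rows}, so $\sum_zw(z)(w(z)-1)=O(\tau m^2)$. Cauchy--Schwarz then gives
$$\sum_{F_i\cap F_j}w=O(\omega+m\sqrt{\tau\omega})=O(\eps n+mn^{7/16}).$$
On $F_i\setminus F_j$ we use $w\le A^Tg_j$. By \eqref{Eqn:xy} and \eqref{Eqn:main},
$$\sum_{F_i\setminus F_j}w\le(1+y_{ji})|F_i|+O(\omega)\sum_{l\ne i,j}|y_{jl}|=(1+y_{ji})|F_i|+O(\tau^{3/2}\omega).$$
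Here $\tau^{3/2}\omega\le\eps n$ and $a_i\ge\sqrt n$. Combining the three bounds, we get $y_{ji}\ge0.9ma_i/n-2$. By \eqref{Eqn:main}, the first term of \eqref{Eqn:two} is therefore at least $0.8m-O(\sqrt n)$. By symmetry, so is the second. Thus $m=O(\sqrt n)$, and both terms are $O(\sqrt n)$. This gives $y_{ji}=O(\sqrt{c_i})$.

Put $a=a_1$ and $\lambda=c_1+1$. Equation \eqref{Eqn:D} now yields
$$a(a-\lambda+1)=\lambda n+O(\tau\sqrt\lambda).$$

\medskip\noindent\textbf{Step 6: the deficiency.}
Only $O(\tau^2\sqrt n)$ rows in $\bigcup G_j$ are not tame. So all but $O(\tau^2n^{3/2})$ points $x$ of $X$ are light, lie in $P$, and avoid these rows. For such $x$, \eqref{Eqn:rows} shows that each row through $x$ has at least $n$ points. The row of $G_1$ through $x$ has $n+\lambda>n+1$ points, so it comes from an extended core. By Lemma \ref{Lem:ext},
$$(n+\lambda-1)+(d(x)-1)(n-1)\le nd(x),$$
that is, $d(x)\ge\lambda$. Since $d(X)=(n+1)\delta$, we obtain $\delta\ge\lambda(n-O(\tau^2\sqrt n))$. In particular, $\lambda\le2\tau$.

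\subsection{Summary}
Sections \ref{Sec:zero} and \ref{Sec:nonzero} prove the following.

\begin{theorem}\label{Thm:dich}
There are absolute constants $\eps,K>0$ such that every PPP of order $n$ with $\tau\le\eps n^{1/4}$ satisfies at least one of the following.
\begin{enumerate}
\item[(a)] It becomes extendable after at most $K\tau^2$ lines are deleted. If $\delta<4n-8$, it is itself extendable.
\item[(b)] There are integers $a\ge1$ and $2\le\lambda\le2\tau$ with
$$|a(a-\lambda+1)-\lambda n|\le K\tau\sqrt\lambda\qquad\text{and}\qquad\delta\ge\lambda(n-K\tau^2\sqrt n).$$
\end{enumerate}
\end{theorem}

\section{Main Theorem}\label{Sec:Main}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We first count the orders for which (b) can occur. Let $1\le T\le N^{1/4}$, and suppose that (b) holds for some $n\le N$ with $\tau\le T$. For each $\lambda\le2T$, there are $O(\sqrt{\lambda N})$ possible values of $a$. For each pair $(\lambda,a)$, there are $O(1+T/\sqrt\lambda)$ possible values of $n$. So the number of such orders is
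\begin{equation}\label{Eqn:count}
O\Big(\sqrt N\sum_{\lambda\le2T}(\sqrt\lambda+T)\Big)=O(T^2\sqrt N).
\end{equation}

\medskip\noindent\textbf{Part (1).}
Take $C$ large. The hypothesis says that $\delta\le2n+1-C\sqrt n$. Since $\delta\ge0$, this forces $n$ to be large. Also $\tau\le3$, so Theorem \ref{Thm:dich} applies. Alternative (b) would give $\delta\ge2n-18K\sqrt n$, which is false. So (a) holds, and $\delta<4n-8$.

\medskip\noindent\textbf{Part (2).}
Here $\delta<4n-8$ and $\tau<5$, so Theorem \ref{Thm:dich} applies for large $n$. By \eqref{Eqn:count}, alternative (b) can occur for only $O(\sqrt N)$ orders up to $N$. For the other orders, (a) gives the extension. The example of size $n^2-3n+9$ is in Appendix \ref{Sec:pasch}.

\medskip\noindent\textbf{Part (3).}
A PPP of size at least $n^2-f(n)$ has $\tau=o(n^{1/4})$, so Theorem \ref{Thm:dich} applies for large $n$. We can take $T=o(N^{1/4})$ in \eqref{Eqn:count}, so (b) can occur for only $o(N)$ orders up to $N$. For the other orders, (a) gives a projective plane of order $n$.
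\end{proof}

\section{Appendix}
\subsection{A Non-extendable Pure Partial Plane of Size $n^2-3n+9$}\label{Sec:pasch}
The construction is the Pasch switch, familiar from Steiner triple systems. In a projective plane of order $n\ge20$, take points $p_1,\dots,p_4$, no three collinear, and let $L_{ij}$ be the line $p_ip_j$. Delete the $4(n-2)$ lines that contain exactly one $p_i$. In $L_{12}$ replace $p_1,p_2$ by $p_3,p_4$, and in $L_{34}$ do the reverse. The result is a PPP $\Pi$ of size $n^2-3n+9$.

Suppose that $\Pi$ extends to a plane $\Sigma$. Let $S$ be a deleted line through $p_1$, with $p_1$ removed. It is a clique of $n$ points. For distinct $x,y\in S$, at most 10 points outside $S$ are unjoined to both. These are the four $p_i$ and the six intersections $xp_i\cap yp_j$ with distinct $i,j\ge2$. So the line of $\Sigma$ through $x,y$ contains at least $n-9$ points of $S$. As $n\ge20$, any two such lines share two points. Hence $S\cup\{w\}$ is a line of $\Sigma$ for some $w$.

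The set $S$ misses $L_{13}$, $L_{14}$ and the modified $L_{12}$, so $w$ lies on all three. But the first two meet only in $p_1$, which is not on the third. So $\Pi$ is not extendable.

\subsection{The Exceptional Orders}\label{Sec:semi}
Let $p\ge7$, and put $n=(p-1)(p-2)/2$, $m=n+2-p$ and $u=n+p$. Then $mu=n^2-n+m$. Consider a hypothetical \emph{elliptic semiplane} \cite[Section 7.4]{Dem} with these parameters:
\begin{itemize}
\item it has $u$ groups of $m$ points and $u$ classes of $m$ blocks;
\item each block has $n$ points, and each point is on $n$ blocks;
\item two points share one block if they are in different groups, and none otherwise;
\item two blocks share one point if they are in different classes, and none otherwise.
\end{itemize}
We show that it would give a non-extendable PPP of size $n^2-n+p$, which is $n^2-n+\sqrt{2n}+O(1)$.

A point lies on a block in the class of $B$ exactly when its group meets $B$. So each class covers $n$ groups and misses $p$. Likewise, each group is missed by $p$ classes. Two groups are both covered by $m$ classes, so they are both missed by $u-2n+m=2$ classes.

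Fix a class $C_0$, and add the other classes as new points, which makes $v$ points in all. For a group $g$, let $T_g$ consist of $g$ and the classes $C\ne C_0$ that miss it. Take as lines the sets $B\cup\{C\}$ with $B\in C\ne C_0$, and the $p$ sets $T_g$ with $g$ missed by $C_0$. By the counts above, this is a PPP of size $n^2-n+p$.

Let $x\in B\in C_0$, and let $g$ be the group of $x$. Then $d(x)=2$, $\Gamma(x)=(T_g\cup B)\setminus\{x\}$ and $|T_g|=n+2$. In an extension, both new lines through $x$ would meet $T_g\setminus\{x\}$, and one of them, $\ell$, would also meet $B\setminus\{x\}$. All points of $g\setminus\{x\}$ are joined to all points of $B\setminus\{x\}$. So $\ell$ meets $T_g\setminus\{x\}$ only in classes, hence in at most $p$ points. A class is unjoined to at most $p$ points of $B$. Thus $|\ell|\le2p+1<n+1$, a contradiction.

These orders satisfy $a(a-1)=2n$ with $a=p-1$, which is the equation in Theorem \ref{Thm:dich}(b) with $\lambda=2$. For $p=5$ the same construction would give a PPP of order 6 and size 35, so Gao's theorem excludes that semiplane. We do not know how to exclude them for all large $p$.

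\begin{thebibliography}{99}
\bibitem{Bose} R.~C. Bose. Strongly regular graphs, partial geometries and partially balanced designs. \emph{Pacific J. Math.}, 13:389--419, 1963.
\bibitem{Bruck} R.~H. Bruck. Finite nets II. Uniqueness and imbedding. \emph{Pacific J. Math.}, 13:421--457, 1963.
\bibitem{BR} R.~H. Bruck and H.~J. Ryser. The nonexistence of certain finite projective planes. \emph{Canad. J. Math.}, 1:88--93, 1949.
\bibitem{Dem} P.~Dembowski. \emph{Finite Geometries}. Springer, 1968.
\bibitem{Dow} S.~Dow. An improved bound for extending partial projective planes. \emph{Discrete Math.}, 45:199--207, 1983.
\bibitem{Gao} Y.~Gao. The largest pure partial planes of order 6 have size 25. \emph{Electron. J. Combin.}, 25(4):P4.10, 2018.
\bibitem{LTS} C.~W.~H. Lam, L.~Thiel, and S.~Swiercz. The non-existence of finite projective planes of order 10. \emph{Canad. J. Math.}, 41:1117--1123, 1989.
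\bibitem{Me88} K.~Metsch. An improved bound for the embedding of linear spaces into projective planes. \emph{Geom. Dedicata}, 26:333--340, 1988.
\bibitem{MeNets} K.~Metsch. Improvement of Bruck's completion theorem. \emph{Des. Codes Cryptogr.}, 1:99--116, 1991.
\bibitem{MeBook} K.~Metsch. \emph{Linear Spaces with Few Lines}. Lecture Notes in Mathematics 1490, Springer, 1991.
\bibitem{Prince} A.~R. Prince. Pure partial planes of order 6 with 25 lines. \emph{Des. Codes Cryptogr.}, 52:243--247, 2009.
\bibitem{Van} S.~A. Vanstone. The extendibility of $(r,1)$-designs. In \emph{Proc. Third Manitoba Conference on Numerical Mathematics}, pages 409--418, 1973.
\end{thebibliography}
\end{document}
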